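\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand {\C} {{\mathbb C}}
\newcommand {\R} {{\mathbb R}}
\newcommand {\Z} {{\mathbb Z}}
\newcommand {\Q} {{\mathbb Q}}
\newcommand {\lf} {{\mathrm{lf}}}
\newcommand {\Hom} {\operatorname{Hom}}
\newcommand {\K} {{K\"ahler}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}

\begin{document}

\title{Splitting obstructions and Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $h:H\to G$ be a surjection of groups with kernel $K$, and write
$DK=[K,K]$. The extension
$$0\to K/DK\to H/DK\to G\to 1$$
has a class $e(h)\in H^2(G,K/DK)$, called the splitting obstruction.
Arapura \cite[thm 5.1]{arapura} proved that it vanishes rationally when
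$h=\pi_1(f)$, where $f:X\to Y$ is a proper surjective holomorphic map of
complex manifolds with connected fibres and $X$ is \K. This restricts both
\K{} groups and the homomorphisms between them. His proof replaces $Y$ by an
orbifold, extends Saito's decomposition theorem to orbifolds, and combines
this with the semisimplicity of monodromy and a comparison of spectral
sequences.

The purpose of this note is to deduce the theorem from Poincar\'e duality on
$Y$. The argument has three steps. First, nothing is lost by viewing $e(h)$
as a class on $Y$ with local coefficients. Second, this class dies on $X$,
because an extension splits once it is pulled back along its own projection.
Third, no nonzero class with rational local coefficients can die on $X$,
because a smooth fibre has positive volume and so is nonzero in rational
homology. We never need to examine the singular fibres or the structure of
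$K$, and no Hodge theory is used.

One point about the statement needs care. In \cite{arapura} the conclusion is
worded both as vanishing in rationalized cohomology and as $e(h)$ being
torsion; the proof there gives vanishing in $H^2(G,K/DK\otimes\Q)$. I prove
this vanishing in full generality, with no compactness assumption. I also
prove that $e(h)$ has finite order when $X$ is compact, and under much weaker
finiteness conditions. Example \ref{ex:infinite} shows that without any such
condition $e(h)$ can have infinite order, so for arbitrary $X$ the word
``torsion'' has to be read in the rational sense.

\section{Background on the splitting obstruction}

\subsection{What was known.}

\begin{enumerate}

\item (Arapura \cite[lemma 3.2 and \S5]{arapura}) For algebraic varieties
there is a short proof, which uses a multisection of $f$ and the injectivity
of pullback under a generically finite map. This is the closest ancestor of
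the argument below, in which a cohomology class takes the place of the
multisection. The standard lemma \ref{lemma:dies}(a) is used there as well.

\item (Claudon \cite[\S2.2]{claudon}, Jiang-Li \cite[\S4]{jl}) For a smooth
family of tori with \K{} total space, Claudon shows that the corresponding
class on the base is torsion, using the degeneration of the Leray spectral
sequence. Jiang and Li have recently proved a version of the splitting theorem
with real coefficients and a stack as base, again by means of Saito's
decomposition theorem. Stacks are not considered here.

\item (Wells \cite{wells}, Meng \cite[prop 3.10]{meng}, Gottlieb
\cite{gottlieb}) The injectivity of $f^*$, for a proper surjective holomorphic
map $f$ from a \K{} manifold, is classical for constant real or complex
coefficients. Meng proves it for real or complex local systems of finite rank.
For fibre bundles, the same mechanism gives the transfer by integration along
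the fibre. Lemma \ref{lemma:transfer} is this known argument, written out for
arbitrary coefficients.

\item (Esnault-Wittenberg \cite[\S3]{ew}) There is an arithmetic analogue: a
zero-cycle of degree one on a variety splits the abelianized sequence of
Galois groups of its function field.

\end{enumerate}

The contribution of this note is the observation that the argument in (3)
already suffices for the whole theorem. I have not found this in the
literature.

\subsection{What is needed.}

The manifolds $X$ and $Y$ are always connected, second countable and without
boundary. The letter $R$ stands for $\Z$ or $\Q$, and $M$ for any local system
of $R$-modules on $Y$, possibly of infinite rank. We identify such local
systems with $R[\pi_1(Y)]$-modules. Write $H^{\lf}_*$ for the homology of
locally finite singular chains; on a compact manifold this is ordinary
homology. An oriented $m$-manifold $Y$ has a fundamental class
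$[Y]\in H^{\lf}_m(Y,R)$. We use two standard facts.

\begin{enumerate}

\item (Poincar\'e duality \cite{spanier}) The map $a\mapsto a\cap[Y]$ is an
isomorphism $H^i(Y,M)\cong H^{\lf}_{m-i}(Y,M)$.

\item (Projection formula) A proper map $f:X\to Y$ induces a map $f_*$ on
locally finite homology, and
$$f_*(f^*a\cap z)=a\cap f_*z$$
for $a\in H^i(Y,M)$ and $z\in H_j^{\lf}(X,R)$. This already holds for cochains
and chains, by the definition of the cap product.

\end{enumerate}

\section{Elementary properties of the obstruction}

Fix a continuous map $f:X\to Y$ of manifolds, put $H=\pi_1(X)$ and
$G=\pi_1(Y)$, and assume that $h=\pi_1(f):H\to G$ is surjective.
This is automatic when $f$ is proper and surjective with connected fibres.
Indeed, if $\tilde Y$ is the universal cover of $Y$, then
$X\times_Y\tilde Y\to\tilde Y$ is a closed surjection with connected fibres.
So the covering $X\times_Y\tilde Y$ of $X$ is connected, which means that $h$
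is onto.

Put $K=\ker h$ and $A=K/DK$. Let $e_R(h)$ be the image of $e(h)$ in
$H^2(G,A\otimes R)$, so that $e_\Z(h)=e(h)$. Let $k:Y\to BG$ be the
classifying map of the universal cover.

\begin{lemma}\label{lemma:dies}
\mbox{}
\begin{enumerate}
\item[(a)] The map $k^*:H^2(G,M)\to H^2(Y,M)$ is injective.
\item[(b)] $f^*k^*e_R(h)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can build $BG$ from $Y$ by attaching cells of dimension at least $3$.
Then $H^2(BG,Y;M)=0$, which gives (a).

The map $k\circ f$ factors up to homotopy as $X\to BH\to BG$, so for (b) it is
enough to see that $h^*e(h)=0$ in $H^2(H,A)$. This is the class of the
extension $(H/DK)\times_GH\to H$, which is split by $x\mapsto(xDK,x)$.
\end{proof}

The next lemma is needed only for a refinement in the noncompact case.

\begin{lemma}\label{lemma:fp}
If $G$ is finitely presented and $e_\Q(h)=0$, then $e(h)$ has finite order.
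\end{lemma}

\begin{proof}
There is a free $\Z G$-resolution $P_\bullet$ of $\Z$ with $P_0,P_1,P_2$
finitely generated. Thus $\Hom_G(P_i,A\otimes\Q)=\Hom_G(P_i,A)\otimes\Q$ for
$i\le2$. Let $c\in\Hom_G(P_2,A)$ represent $e(h)$. By hypothesis
$c\otimes 1=\delta b\otimes\frac1n$ for some $b\in\Hom_G(P_1,A)$ and $n>0$.
Then $nc-\delta b$ has finite order, so a nonzero multiple of $c$ is a
coboundary.
\end{proof}

\section{Transfer for proper maps}

In this section $f:X\to Y$ is a proper $C^\infty$ map of oriented manifolds of
dimensions $m+r$ and $m$. Let $y$ be a regular value, so that $F=f^{-1}(y)$ is
a closed oriented $r$-manifold, possibly disconnected. Choose any
$\eta\in H^r(X,R)$, and put
$$N=\langle\eta,[F]\rangle\in R.$$

\begin{lemma}\label{lemma:transfer}
If $a\in H^i(Y,M)$ and $f^*a=0$, then $Na=0$.
\end{lemma}

\begin{proof}
Let $z=\eta\cap[X]\in H^{\lf}_m(X,R)$. By duality
$H_m^{\lf}(Y,R)=R\cdot[Y]$, so $f_*z$ is a multiple of $[Y]$. The coefficient
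can be read off in $H_m(Y,Y-y;R)$, and depends only on the image of $z$ in
$H_m(X,X-F;R)$. By excision and Ehresmann's theorem, we may therefore compute
it after replacing $f$ by the projection $B\times F\to B$, where $B$ is a
small ball about $y$. There $\eta$ is pulled back from $F$ and the orientation
class is a product, so the coefficient is $\pm N$. The projection formula now
gives
$$\pm Na\cap[Y]=a\cap f_*z=f_*(f^*a\cap z)=0,$$
and $Na=0$ by duality.
\end{proof}

\begin{prop}\label{prop:order}
If $h=\pi_1(f)$ is surjective, then $Ne_R(h)=0$.
\end{prop}

\begin{proof}
By lemma \ref{lemma:dies}(b), we can apply lemma \ref{lemma:transfer} to
$a=k^*e_R(h)$. So $k^*(Ne_R(h))=0$, and $k^*$ is injective by lemma
\ref{lemma:dies}(a).
\end{proof}

\section{Splitting theorem}

The following contains Arapura's theorem, together with its extension to
disconnected fibres \cite[thm 5.1, cor 5.4]{arapura}.

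\begin{thm}\label{thm:splitting}
Let $X$ be a \K{} manifold, $Y$ a complex manifold, and $f:X\to Y$ a proper
surjective holomorphic map. Assume that the fibres of $f$ are connected, or
just that $h=\pi_1(f)$ is surjective. Put $K=\ker h$ and $d=\dim X-\dim Y$.
\begin{enumerate}
\item[(a)] The image of $e(h)$ in $H^2(\pi_1(Y),K/DK\otimes\Q)$ is zero.
\item[(b)] If $H_{2d}(X,\Z)$ is finitely generated, or if $\pi_1(Y)$ is
finitely presented, then $e(h)$ has finite order in $H^2(\pi_1(Y),K/DK)$.
\end{enumerate}
\end{thm}

\begin{cor}
If $h$ is induced by a surjective holomorphic map with connected fibres
between compact \K{} manifolds, then $e(h)$ has finite order.
\end{cor}

Some finiteness hypothesis is necessary in (b), even for elliptic fibre
bundles.

\begin{ex}\label{ex:infinite}
At each integer $n\ge2$ on the ray $[2,\infty)$, attach a finite connected
simplicial $2$-complex with fundamental group $\Z/n$. By general position, the
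resulting locally finite complex embeds as a closed subpolyhedron of
$\R^6=\C^3$. Let $Y$ be an open regular neighbourhood of it. Then $Y$ is \K,
and $G=\pi_1(Y)$ is the free product of the groups
$\langle g_n\rangle\cong\Z/n$.

Let $\Lambda=\Z+\sqrt{-1}\,\Z$ and $E=\C/\Lambda$, and define $\chi:G\to E$ by
$\chi(g_n)=1/n$. Put $X=(\tilde Y\times E)/G$, where $G$ acts on $E$ by
translation through $\chi$. The product metric descends, so $X$ is \K, and
$f:X\to Y$ is a holomorphic bundle with fibre $E$. The deck group of the
universal cover $\tilde Y\times\C\to X$ is
$$H=\{(g,w)\in G\times\C\mid \chi(g)=w \bmod\Lambda\}.$$
Thus $K=\Lambda$ is central. The lift $(g_n,1/n)$ of $g_n$ has $n$th power
$1\in\Lambda$. So $e(h)$ restricts to the class of $1$ in
$H^2(\langle g_n\rangle,\Lambda)=\Lambda/n\Lambda$, which has order $n$. Since
$n$ is arbitrary, $e(h)$ has infinite order.
\end{ex}

\begin{proof}[Proof of theorem \ref{thm:splitting}]
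By Sard's theorem $f$ has a regular value. The fibre $F$ over it is a nonempty
compact complex submanifold of dimension $d$. If $\omega$ is a \K{} form on
$X$, then $\omega^d$ is closed and
$$\int_F\omega^d>0.$$
So $[F]$ has infinite order in $H_{2d}(X,\Z)$, and some homomorphism
$H_{2d}(X,\Z)\to\Q$ is nonzero on $[F]$. By the universal coefficient theorem,
this homomorphism comes from a class $\eta\in H^{2d}(X,\Q)$. Proposition
\ref{prop:order} with $R=\Q$ gives (a).

If $H_{2d}(X,\Z)$ is finitely generated, we can clear denominators and take
$\eta\in H^{2d}(X,\Z)$. The same proposition with $R=\Z$ shows that the
nonzero integer $\langle\eta,[F]\rangle$ annihilates $e(h)$. If $\pi_1(Y)$ is
finitely presented, apply (a) and lemma \ref{lemma:fp}.
\end{proof}

The \K{} form was used only to show that $[F]$ has infinite order. Other
choices of $\eta$ give explicit bounds on the order of $e(h)$, whether or not
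$X$ is \K.

\begin{cor}
Let $f:X\to Y$ be a proper surjective holomorphic map of complex manifolds
such that $h=\pi_1(f)$ is surjective, and let $F$ be the fibre over a regular
value. Then every Chern number of $F$, and in particular its Euler
characteristic, annihilates $e(h)$.
\end{cor}

\begin{proof}
The normal bundle of $F$ is trivial, so $c_i(F)=c_i(X)|_F$. Apply proposition
\ref{prop:order} with $R=\Z$ and $\eta$ a monomial in the classes $c_i(X)$.
\end{proof}

\end{document}
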